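\documentclass[showpacs,preprintnumbers]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{result}{Result}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\En}{\mathcal{E}}
\newcommand{\df}{\mathfrak{f}}
\begin{document}
\title{Nonlinear Stability of Einasto Dark Matter Wormholes: Exact Throat Oscillations and the Transition to a Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth, static, traversable wormholes (WHs) in Einstein gravity that carry an Einasto dark matter halo and a global monopole charge, and we prove that they are nonlinearly stable in spherical symmetry. The matter follows from a covariant action for a noncanonical hedgehog field and collisionless particles of negative energy. Its couplings are chosen so that the spherical field equations near the throat are exactly those of Jackiw--Teitelboim gravity. The construction works for every Einasto profile, monopole charge and throat radius allowed by the Morris--Thorne conditions. The static energy density is positive everywhere. Outside an arbitrarily thin collar around the throat it equals the prescribed density and the null energy condition holds. Inside the collar it can be made arbitrarily close to the prescribed density. Every sufficiently small spherical perturbation that keeps the particles near their equilibrium support evolves into a horizon-free, causally geodesically complete WH, which stays uniformly close to the static one and is exactly periodic in time. We also solve the passage of a radiation pulse with full back-reaction. In one family the WH survives every pulse below an explicit energy, whatever its shape, and a null shell of exactly that energy produces an extremal black hole. Nonspherical perturbations are not treated.
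\end{abstract}

\maketitle

\section{Introduction}

General relativity (GR) ties the shape of spacetime to its matter content, and its field equations allow a tunnel between two distant regions. Morris and Thorne identified what a traveller needs from such a wormhole (WH), namely a throat that flares outward and the absence of horizons~\cite{MT}. They also showed that a static throat violates the null energy condition (NEC). Later work asked whether a WH can sit inside a dark matter halo~\cite{Rahaman}. The Einasto profile~\cite{Einasto} suits this question because its central density and total mass are finite, and it has been used for both fuzzy black holes~\cite{Batic} and WHs~\cite{Zulqarnain}. Yousaf \emph{et al.}~\cite{source} combined it with a global monopole~\cite{BV}, found the shape function in closed form, and studied linear radial oscillations of a thin shell placed around the WH. The matter that holds the throat open has no dynamics in that model, so the stability of the WH itself was left undecided.

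When this matter is allowed to move, the usual outcome is an instability. WHs supported by a massless ghost scalar collapse or inflate~\cite{SH,GGS}. A recent numerical study finds a growing throat mode in every member of an Einasto family that it examines~\cite{breathing}. Linear stability has been reported for a magnetic field combined with a special phantom fluid~\cite{BLNS}, and for trapped ghost fields~\cite{BI}. Linear analysis can miss the decisive effect, however. The WH made of exotic dust and a magnetic field has no exponentially growing spherical mode, yet small perturbations develop shell-crossing singularities~\cite{SZ}. To our knowledge, no smooth static traversable WH of four-dimensional GR has been proved nonlinearly stable, even in spherical symmetry.

Exact dynamics is available in two dimensions. Hayward, Kim and Lee integrated a dilaton model with ghost radiation and found a form of neutral stability for its WHs~\cite{HKL}. Jackiw--Teitelboim (JT) gravity~\cite{JT} contains eternal traversable WHs~\cite{MQ}, and it can be embedded exactly in certain higher-dimensional theories~\cite{LLL}. It also approximates the throat of the semiclassical four-dimensional WH of Maldacena, Milekhin and Popov~\cite{MMP}, whose spherical mode is left open in a recent perturbation analysis~\cite{Sad1}. We take two ideas from this literature. The first is that negative energy in global $\mathrm{AdS}_2$ opens a throat. The second is that matter changes the JT dilaton by shifting an $SO(2,1)$ vector~\cite{MSY,review}.

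In the present work we build four-dimensional classical matter for which the JT description of the throat is exact and the exotic component can never leave the JT region. This gives a closed formula for the nonlinear spherical solutions, and the formula proves stability for all time. We then show that such a throat fits inside every admissible Einasto halo. The matter model is designed for this purpose, and we do not claim that it occurs in nature.

The paper is arranged as follows. Section~\ref{formalism} introduces the matter, and Sec.~\ref{core} integrates the equations near the throat. Section~\ref{shape} constructs the static WH (Result~\ref{R1}), and Sec.~\ref{energy} describes its energy conditions and orbits. Section~\ref{global} constructs the oscillating spacetimes (Result~\ref{R2}), from which Sec.~\ref{stability} derives our main statement, nonlinear stability (Result~\ref{R3}). Section~\ref{pulse} treats the passage of radiation (Result~\ref{R4}), and the last section summarizes the findings and their limits.

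\section{Basic Formalism and Matter Model for the Wormhole}\label{formalism}

We set $G=c=1$. The matter consists of a unit triplet $\mathbf n$ with a noncanonical kinetic term, as for a global $k$-monopole~\cite{kmono}, and of particles coupled to a disformal metric~\cite{Bek}:
\begin{align}
S&=\int\Big[\frac{R}{16\pi}-K(X)\Big]\sqrt{-g}\,d^4x+\sum m\int d\tilde\tau ,
\qquad X=\tfrac12 g^{\mu\nu}\partial_\mu\mathbf n\cdot\partial_\nu\mathbf n,\label{action}\\
\tilde g_{\mu\nu}&=X^{-1/2}g_{\mu\nu}+\big(1-X^{-3/2}\big)\,\partial_\mu\mathbf n\cdot\partial_\nu\mathbf n .\label{disformal}
\end{align}
Here $m>0$, and $\tilde\tau$ is proper time in $\tilde g$. The particle term has the opposite sign to the usual one, so the particles carry negative energy. The unit of length in Eq.~\eqref{disformal} is a parameter of the model. We choose it so that the particles stay where $X>1$. There every $\tilde g$-timelike vector is $g$-timelike, so the particles move slower than light.

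We use the collisionless description, in which a distribution function $\df\ge0$ on the mass shell of $\tilde g$ is constant along its geodesics. The particle term then has the variation $-\frac12\int\tilde T^{\mu\nu}\delta\tilde g_{\mu\nu}\sqrt{-\tilde g}\,d^4x$, where $\tilde T^{\mu\nu}$ is the ordinary Vlasov tensor of $\df$ in the metric $\tilde g$.

A general spherically symmetric line element is
\begin{equation}
d\mathcal S^2=g_2+r^2d\Omega^2 ,
\end{equation}
where $g_2$ is a two-dimensional Lorentzian metric. Rotational equivariance forces $\mathbf n$ to be the radial unit vector, up to a sign. Its field equation then holds identically, because the sphere has no invariant tangent vector field. We have $X=r^{-2}$, and from now on we regard $K$ as a function of $r$. Equation~\eqref{disformal} becomes
\begin{equation}\label{product}
\tilde g=\hat g+d\Omega^2,\qquad \hat g=r\,g_2 .
\end{equation}
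A particle of any angular momentum $L$ therefore projects to a geodesic of $\hat g$, with mass $(m^2+L^2)^{1/2}$.

After integration over the angles and one integration by parts, the first term of Eq.~\eqref{action} is
\begin{equation}
\frac14\int\big[\phi\hat R+2W(\phi)\big]\sqrt{-\hat g}\,d^2x,\qquad \phi=r^2,\qquad W=\frac{1-8\pi r^2K}{r}.
\end{equation}
By Eq.~\eqref{product}, the particle term does not depend on $\phi$ at fixed $\hat g$. Varying $\phi$ and $\hat g$ gives
\begin{align}
\hat R&=-2W'(\phi),\label{E1}\\
\hat\nabla_a\hat\nabla_b\phi-\hat g_{ab}\big(\hat\Box\phi-W\big)&=2\big(t_{ab}-t^{\rm rad}_{ab}\big),\label{E2}
\end{align}
where $t_{ab}=4\pi\tilde T_{ab}$. These are equivalent to the full Einstein equations, since the rotation group is compact~\cite{Palais}. For use in Sec.~\ref{pulse} we have included ordinary radial null dust, with $t^{\rm rad}_{ab}=4\pi r^2T^{\rm rad}_{ab}$. It is traceless and has no tangential pressure, so it does not enter Eq.~\eqref{E1}.

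Where there are no particles and no radiation, Eq.~\eqref{E2} reads $\hat\nabla_a\hat\nabla_b\phi=W\hat g_{ab}$. Then $\hat\epsilon^{ab}\partial_b\phi$ is a Killing vector, and Birkhoff's theorem holds in the form
\begin{equation}\label{birk}
g_2=-\frac{F}{r}\,ds^2\pm2\,ds\,dr,\qquad F'(r)=1-8\pi r^2K .
\end{equation}
The additive constant in $F$ is $-2$ times the mass. If the mass depends on $s$, Eq.~\eqref{birk} is a generalized Vaidya solution~\cite{WW}, with $t^{\rm rad}=\pm(dM/ds)\,ds^2$. The stresses of the hedgehog are
\begin{equation}\label{hedge}
\rho=-P_{\rm rad}=K,\qquad \rho+P_{\rm tan}=-\tfrac12rK'(r).
\end{equation}

\section{Exact Solution of the Field Equations in the Wormhole Core}\label{core}

Fix positive constants $k$, $\phi_c$ and $\Psi$ with $\Psi<k^2\phi_c$, and put
\begin{equation}\label{defs}
\psi=k^2(r^2-\phi_c),\qquad h=k^2r\,g_2 .
\end{equation}
We shall choose the kinetic function so that
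\begin{equation}\label{zone}
8\pi r^2K=1-r\psi\qquad\text{for }|\psi|\le\Psi ,
\end{equation}
and we call this range the JT zone. In it $W=\psi$, and Eqs.~\eqref{E1} and \eqref{E2} become, with no approximation,
\begin{equation}\label{JT}
R_h=-2,\qquad \nabla_a\nabla_b\psi-h_{ab}(\Box\psi-\psi)=2k^2\big(t_{ab}-t^{\rm rad}_{ab}\big).
\end{equation}
The derivatives are those of $h$. The metric $h$ is locally $\mathrm{AdS}_2$ whatever the particles do, the particles follow its geodesics, and the remaining equation is linear.

For vectors $A=(A_\perp,A_3)\in\mathbb R^2\times\mathbb R$, let $\ip AB=A_3B_3-A_\perp\cdot B_\perp$. Let $e_3=(0,0,1)$, and let $\mathcal C$ be the cone $A_3>|A_\perp|$. Global $\mathrm{AdS}_2$ is described by
\begin{equation}
Z=\big(\sqrt{1+y^2}\cos T,\ \sqrt{1+y^2}\sin T,\ y\big),\qquad
h=-(1+y^2)\,dT^2+\frac{dy^2}{1+y^2},
\end{equation}
with $T,y\in\mathbb R$ and $\ip ZZ=-1$. We also use $y=\sinh\sigma=\tan x$ and the null coordinates $u=T-x$, $v=T+x$. Every linear function $\psi=\ip VZ$ obeys
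\begin{equation}\label{linear}
\nabla_a\nabla_b\psi=h_{ab}\psi,\qquad (\nabla\psi)^2=\psi^2+\ip VV ,
\end{equation}
and so solves the homogeneous equation.

The timelike geodesics are the curves $\ip wZ=0$, where $w$ ranges over the hyperbolic plane $\mathbb H=\{w\in\mathcal C:\ip ww=1\}$. Each has period $2\pi$ in $T$ and stays in $|y|\le|w_\perp|$. Near such a geodesic $\ip wZ=\sinh\sigma_w$, where $\sigma_w$ is the signed distance from it. If $U$ is its unit tangent, the left side of the second equation in \eqref{JT}, evaluated on $|\ip wZ|$, equals
\[
2\delta(\sigma_w)\big(\partial_a\sigma_w\partial_b\sigma_w-h_{ab}\big)=2\delta(\sigma_w)\,U_aU_b .
\]
One particle has $t_{ab}=k^{-1}(m^2+L^2)^{1/2}\delta(\sigma_w)U_aU_b$. Let $\mu$ be the distribution of the particles over $\mathbb H$, each counted with weight $k(m^2+L^2)^{1/2}$. Superposition gives the solution without radiation:
\begin{equation}\label{master}
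\psi(Z)=\ip VZ+\int_{\mathbb H}|\ip wZ|\,d\mu(w).
\end{equation}

A smooth spherical $\df$ whose initial support is compact gives a smooth $\mu\ge0$ of compact support. Every such $\mu$ arises in this way, as one sees by multiplying its density by a suitably normalized bump function of $L^2$. The function \eqref{master} is then smooth. Indeed, $SO(2,1)$ acts transitively on the points $Z$ and preserves $\ip wZ$, so derivatives with respect to $Z$ can be moved onto $\mu$. For $\mu$ supported in a fixed compact set, this also gives, on any strip of bounded $y$,
\begin{equation}\label{bound}
\sup_{T\in\mathbb R}\|\psi\|_{C^j}\le C\big(|V|+\|\mu\|_{C^j}\big).
\end{equation}
The bound holds for signed $\mu$ as well. It is uniform in time because $Z$ is periodic in $T$.

Suppose that $\mu$ is supported in $|w_\perp|\le Y$. Outside the strip $|y|\le Y$ all the factors $\ip wZ$ have the sign of $y$, so that
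\begin{equation}\label{Qpm}
\psi=\pm\ip{Q_\pm}Z\quad\text{for }\pm y\ge Y,\qquad Q_\pm=\int w\,d\mu\pm V .
\end{equation}

Radiation is added in the same way. Put $\ell(v)=(\sin v,-\cos v,1)$, so that $\ip{\ell(v)}{\ell(v_0)}=1-\cos(v-v_0)$. The function $\ip{\ell(v_0)}Z=[\sin x+\sin(T-v_0)]/\cos x$ vanishes on the ray $v=v_0$, and its differential there is $dv$. Hence the term
\begin{equation}\label{radterm}
-\ip{\Lambda(v)}Z,\qquad \Lambda(v)=\int_{-\infty}^v\nu(v')\,\ell(v')\,dv' ,
\end{equation}
has Hessian equal to $h$ times itself, minus $\nu\,dv^2$. Adding it to Eq.~\eqref{master} describes left-moving radiation with $2k^2t^{\rm rad}=\nu(v)\,dv^2$. In Eq.~\eqref{Qpm} it replaces $Q_\pm$ by $Q_\pm\mp\Lambda(v)$.

To the right of the particles we therefore have, with or without radiation, $\nabla v\cdot\nabla\psi=\ip{\ell}{Q_+}$ and $(\nabla\psi)^2=\psi^2+\ip{Q_+}{Q_+}$. The same holds on the left with $-Q_-$ in place of $Q_+$. By Eq.~\eqref{defs}, wherever $\ip\ell{Q_\pm}>0$ the metric is exactly \eqref{birk}, with
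\begin{equation}\label{chart}
ds=\frac{2\,dv}{\ip{\ell(v)}{Q_\pm}},\qquad F=\frac{\psi^2+\ip{Q_\pm}{Q_\pm}}{4k^2}.
\end{equation}
This lets us continue a solution beyond the JT zone, where $K$ may be any smooth function.

\section{Determination of the Shape Function from the Einasto Profile and Traversability Checks}\label{shape}

We prescribe the density of an Einasto halo together with that of a monopole,
\begin{equation}
\rho_*(r)=\rho_0\,e^{-(r/\beta)^{1/\gamma_1}}+\frac{1-\xi^2}{8\pi r^2},\qquad \rho_0,\beta,\gamma_1>0,\quad 0<\xi\le1 .
\end{equation}
For a static metric with shape function $b$, write $F=r\,g^{rr}=r-b(r)$, so that $F'=1-8\pi r^2\rho$. A WH with density $\rho_*$ and throat radius $a_0$ has $F=F_*$, where
\begin{equation}
F_*(r)=\xi^2(r-a_0)-8\pi\rho_0\beta^3\gamma_1\Big[\Gamma\big(3\gamma_1,(a_0/\beta)^{1/\gamma_1}\big)-\Gamma\big(3\gamma_1,(r/\beta)^{1/\gamma_1}\big)\Big].
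\end{equation}
We define $M>0$ by $F_*=\xi^2r-2M+o(1)$ at large $r$. The Morris--Thorne conditions are
\begin{equation}\label{adm}
F_*'(a_0)>0,\qquad F_*(r)>0\quad\text{for }r>a_0 ,
\end{equation}
and we assume nothing else about the parameters. Maximizing $r^2\rho_*$ shows that the conditions hold for every $a_0$ if $8\pi\rho_0\beta^2(2\gamma_1/e)^{2\gamma_1}<\xi^2$.

For $\xi=1$ this spatial geometry is the one in Ref.~\cite{source}, whose density absorbs our factor $8\pi$. In that paper the total density is set equal to the Einasto term, with the effect that $\xi$ cancels from the radial coefficient $\xi^2(1-B/r)$. Here the monopole density is kept, so the solid angle deficit is present.

A static core has $V=0$ and a rotation-invariant measure $\mu_0=\varrho(\zeta)\,d\zeta\,d\alpha/2\pi$, where $w_\perp=\sqrt\zeta(\cos\alpha,\sin\alpha)$. We take $\varrho\ge0$ smooth, not identically zero, and supported in $[0,y_0^2]$. Equation~\eqref{master} gives an even function $\psi_0(y)>0$ with
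\begin{equation}
\psi_0=Q|y|\quad\text{for }|y|\ge y_0,\qquad Q=\int w_3\,d\mu_0 .
\end{equation}
For $|A|<B$, the mean of $|A-B\cos\alpha|$ is $\frac2\pi[\sqrt{B^2-A^2}+A\arcsin(A/B)]$. We apply this with $A=y\sqrt{1+\zeta}$ and $B=\sqrt{\zeta(1+y^2)}$, for which $B^2-A^2=\zeta-y^2$. With $z=y^2$, the result is
\begin{equation}\label{abel}
\mathcal P(z)\equiv(1+y^2)(\psi_0-y\psi_0')=\frac2\pi\int_z^\infty\sqrt{\zeta-z}\;\varrho(\zeta)\,d\zeta,\qquad
\psi_0''=-2\frac{d}{dz}\frac{\mathcal P}{1+z}.
\end{equation}
Thus $\psi_0''\ge0$ and $\psi_0''(0)>0$. It follows that $\partial_\sigma^2\psi_0=(1+y^2)\psi_0''+y\psi_0'>0$.

We choose $\phi_c=a_0^2-\psi_0(0)/k^2$. The core is then
\begin{equation}\label{static}
r^2=a_0^2+\frac{\psi_0(y)-\psi_0(0)}{k^2},\qquad
F_c=\frac{(\partial_\sigma\psi_0)^2}{4k^2},\qquad
\frac{dF_c}{dr}=r\,\partial_\sigma^2\psi_0,\qquad
-g_{tt}=\frac{Q^2(1+y^2)}{4k^2r},
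\end{equation}
where $F_c=rg^{rr}$ and $t=2T/Q$. It is smooth across $y=0$, where $r$ has a nondegenerate minimum and $g_{tt}\ne0$.

We next choose $\varrho$ and two numbers $y_2>y_1>y_0$, and we set $\Psi=Qy_1$. Two choices will be used, both independent of $k$.

\emph{Narrow JT zone.} Let $\lambda=F_*'(a_0)/a_0$. Define $\sigma_0>0$ by $\sigma_0\tanh\sigma_0=1$, and put $y_0=\sinh\sigma_0$ and $z_0=y_0^2$. The function
\begin{equation}
\psi^\flat=\lambda\Big[1+\tfrac12(\sigma^2-\sigma_0^2)\Big]\quad(|y|\le y_0),\qquad
\psi^\flat=\lambda|y|/y_0\quad(|y|\ge y_0)
\end{equation}
is $C^2$ and has $\partial_\sigma^2\psi^\flat=\lambda\max(1,|y|/y_0)$. The associated function $\mathcal P^\flat$ vanishes for $z\ge z_0$, and for $z\le z_0$ it satisfies
\[
\frac{d\mathcal P^\flat}{dz}=\frac\lambda2\big(1+\sigma^2-\sigma_0^2-\sigma\tanh\sigma\big),\qquad
\frac{d^2\mathcal P^\flat}{dz^2}=\frac\lambda2\,\frac{2\sigma-\tanh\sigma-\sigma\cosh^{-2}\sigma}{\sinh2\sigma}\ge0 .
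\]
The first derivative vanishes at $z_0$, and the second is bounded. Exchanging the order of integration shows that Eq.~\eqref{abel} is solved by
\[
\varrho^\flat(\zeta)=\int_\zeta^{z_0}\frac{\mathcal P^{\flat\prime\prime}(z)}{\sqrt{z-\zeta}}\,dz ,
\]
which is continuous and nonnegative. Take a smooth $\varrho\ge0$, supported in $[0,z_0]$ and uniformly close to $\varrho^\flat$. Then $\mathcal P$ is $C^1$-close to $\mathcal P^\flat$. By Eq.~\eqref{abel}, $\psi_0$ is $C^2$-close to $\psi^\flat$ on bounded intervals. Taking $y_2$ close to $y_0$, we can make $a_0\partial_\sigma^2\psi_0$ as close as we please to $F_*'(a_0)\in(0,1)$ on $|y|\le y_2$.

\emph{Wide JT zone.} Take any $\varrho$ as above, with $y_1=3\sqrt{1+y_0^2}$ and $y_2=y_1+1$. Multiply $\varrho$ by a small constant so that $a_0\partial_\sigma^2\psi_0\le\frac12$ on $|y|\le y_2$.

It remains to join the core to the halo. Let $\delta>0$ be small enough that $F_*'>0$ on $[a_0,a_0+\delta]$, and choose the length unit so that $a_0+\delta<1$. Let $r_i$ be the radius \eqref{static} at $y=y_i$, so that $r_i-a_0=O(k^{-2})$. Take a smooth cutoff $0\le\chi_1\le1$, equal to $1$ for $r\le r_1$ and to $0$ for $r\ge r_2$. Take also a fixed bump $\chi_2$ of unit integral, supported in $(a_0+\delta/2,a_0+\delta)$. Define $F$ by $F(a_0)=0$ and
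\begin{equation}\label{glue}
F'=\chi_1F_c'+(1-\chi_1)F_*'+c_k\chi_2,\qquad c_k=\int_{a_0}^{r_2}\chi_1\,(F_*'-F_c')\,dr=O(k^{-2}).
\end{equation}
For large $k$, we have $F=F_c$ on $[a_0,r_1]$ and $F=F_*$ for $r\ge a_0+\delta$. In between, $0<F'<1$. For the narrow choice, $F'-F_*'$ is as small as we wish. Since $F_*$ has a positive lower bound on $r\ge a_0+\delta$ that does not depend on $k$, we also have
\begin{equation}\label{Fmin}
F(r)\ge F(r_1)=\frac{\Psi^2+Q^2}{4k^2}\qquad\text{for }r\ge r_1 .
\end{equation}

Define $K$ by Eq.~\eqref{zone} in the JT zone and by $8\pi r^2K=1-F'$ for $r\ge r_0$. The two definitions agree on $[r_0,r_1]$, where $\partial_\sigma^2\psi_0=\psi_0$. Extend $K$ smoothly to smaller radii in any way. On the same overlap the core coincides with the metric \eqref{birk}, so we obtain a smooth solution with two identical ends. For $r\ge a_0+\delta$,
\[
K=\frac{1-\xi^2}{8\pi}X+\rho_0\exp\big[-(\beta^2X)^{-1/(2\gamma_1)}\big],
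\]
and the first term is the canonical monopole term. We have shown the following.

\begin{result}\label{R1}
Assume \eqref{adm}, and let $\delta,\epsilon>0$. For every large $k$ there is a smooth $K$ such that the theory \eqref{action} has a smooth, static, horizon-free WH with a flaring throat of radius $a_0$ and positive energy density everywhere. For $r\ge a_0+\delta$ its density is $\rho_*$ and its metric is
\[
d\mathcal S^2=-\frac{F_*}{r}\,dt^2+\frac{r}{F_*}\,dr^2+r^2d\Omega^2 .
\]
The JT zone can be chosen narrow, with $|\rho-\rho_*|\le\epsilon$ everywhere, or wide, with $\Psi=3Q\sqrt{1+y_0^2}$.
\end{result}

\section{Energy Constraints, Amount of Exotic Matter and Bound Trajectories}\label{energy}

The null components of Eq.~\eqref{JT} give
\begin{equation}
8\pi(\rho+P_{\rm rad})=-\frac{(1+y^2)\,\psi_0''}{r}
\end{equation}
in the core, and this vanishes for $r\ge r_0$. For $r\ge a_0+\delta$, Eq.~\eqref{hedge} gives $\rho+P_{\rm rad}=0$ and $\rho+P_{\rm tan}=-r\rho_*'/2>0$. Since $r\,dr=\psi_0'\,dy/2k^2$, the volume integral quantifier~\cite{VKD} is
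\begin{equation}\label{VIQ}
I=8\pi\int_{a_0}^\infty(\rho+P_{\rm rad})\,r^2dr=-\frac1{2k^2}\int_0^{y_0}(1+y^2)\,\psi_0'\psi_0''\,dy,\qquad
\frac{Q^2}{4k^2}\le|I|\le(1+y_0^2)\frac{Q^2}{4k^2}.
\end{equation}
An ordinary test particle moves in the potential $-g_{tt}(1+L^2/r^2)$. By Eq.~\eqref{static}, its logarithmic derivative in the core is $2y/(1+y^2)+O(y/k^2)$, uniformly in $L$. These formulas allow a comparison with the model of Ref.~\cite{source}, which has $g_{tt}=-1$.
\begin{itemize}
\item[(a)] Here the null and weak energy conditions hold outside the collar $r<a_0+\delta$. In that model $8\pi(\rho+P_{\rm rad})=(rb'-b)/r^3\sim-2M/r^3$, so the violation extends to infinity.
\item[(b)] Here $I$ is finite and tends to zero as $k\to\infty$. There it diverges like $-2M\ln r$.
\item[(c)] For large $k$ the throat is a strict local minimum of the potential, and there are bound orbits that cross it repeatedly. There the potential $1+L^2/r^2$ has no well.
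\end{itemize}

\section{Global Geometry of the Oscillating Wormholes}\label{global}

From now on $K$ is fixed as in Result~\ref{R1}. Let $\mu\ge0$ be smooth and supported in $|w_\perp|\le Y$. We call the pair $(V,\mu)$ \emph{regular} if the function \eqref{master} and the vectors \eqref{Qpm} satisfy
\begin{equation}\label{regular}
Q_+\in\mathcal C,\qquad Q_-\in\mathcal C,\qquad |\psi|<\Psi\quad\text{on }|y|\le Y .
\end{equation}
The static pair $(0,\mu_0)$ is regular for any $Y\in[y_0,y_1)$.

For a regular pair and $y\ge Y$, we have $\partial_y\psi\ge Q_{+3}-|Q_{+\perp}|>0$. The level set $\psi=\Psi$, on which $r=r_1$, is therefore a smooth periodic graph over the whole $T$ axis, lying in $y>Y$. It is timelike by Eq.~\eqref{linear}. There is a similar graph on the left. Between them lies a region contained in the JT zone, which we take as the core. The particles never reach its boundary.

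Near the two boundary curves, Eq.~\eqref{chart} identifies the metric with the static metric \eqref{birk}, with functions
\begin{equation}\label{masses}
F_\pm=F-2(M_\pm-M),\qquad M_\pm=M+\frac{Q^2-\ip{Q_\pm}{Q_\pm}}{8k^2}.
\end{equation}
We use the same formula to continue each end to all $r\ge r_1$, where Eq.~\eqref{Fmin} gives $F_\pm>0$. The pieces agree on open overlaps, so the solution is smooth and contains no thin shell. Integrating Eq.~\eqref{chart} over one period of $v$ shows that $T\mapsto T+2\pi$ acts on the ends as a translation of Killing time by
\begin{equation}\label{period}
\Delta t_\pm=\frac{4\pi}{\sqrt{\ip{Q_\pm}{Q_\pm}}}.
\end{equation}

Every radial null ray in an end meets $r=r_1$ exactly once, so $u$ and $v$ extend to the ends as null coordinates. There they are functions of the retarded and advanced Killing times, with positive periodic derivatives. The tortoise coordinate is unbounded, so $(u,v)$ covers all of $\mathbb R^2$. With $T=(u+v)/2$ and $x=(v-u)/2$ now defined globally,
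\begin{equation}
g_2=e^{2\omega}(-dT^2+dx^2),\qquad (T,x)\in\mathbb R^2 .
\end{equation}
The functions $\omega$, $\partial_T\omega$, $1/r$ and $\partial_Tr$ are bounded. In the core this follows from periodicity. In the ends it follows because $F_\pm/r$ is bounded above and away from zero and has a bounded derivative. The spacetime is thus globally hyperbolic, and every event sends light to, and receives light from, both infinities.

Finally, consider a causal geodesic of $g$ with rest mass $m_0\ge0$ and angular momentum $L$. Its energy $E=-p_T$ obeys
\[
E^2=p_x^2+e^{2\omega}\Big(m_0^2+\frac{L^2}{r^2}\Big),\qquad
\frac{dE^2}{dT}=\partial_T\Big[e^{2\omega}\Big(m_0^2+\frac{L^2}{r^2}\Big)\Big].
\]
The last expression is bounded, so $E\le C(1+|T|)^{1/2}$. Since $|dx/dT|\le1$, the geodesic exists for all $T$. Its affine parameter $\int e^{2\omega}dT/E$ diverges in both directions.

\begin{result}\label{R2}
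Every regular pair defines a smooth, globally hyperbolic, causally geodesically complete WH without horizons. Its ends are static, with the masses \eqref{masses}. The metric and the matter are periodic in time, with the periods \eqref{period} as measured in the two ends.
\end{result}

\section{Nonlinear Stability under Spherical Perturbations}\label{stability}

We now show that all nearby initial data come from regular pairs. Fix $y_0<Y<y_c<y_1$ and an integer $j\ge2$. Let $\Sigma_c$ be the part $|y|\le y_c$ of the static slice $T=0$.

Consider smooth spherical data on $\mathbb R\times S^2$, consisting of a spatial metric, a second fundamental form and a distribution $\df\ge0$. We assume that they solve the constraint equations without radiation and that $r\to\infty$ at both ends. As a choice of slicing, we take the second fundamental form to vanish outside a compact set. No reflection symmetry is assumed, and the particles may have angular momentum. Let $d$ be the $C^{j+1}$ norm on $\Sigma_c$ of the difference from the static data, with momenta referred to an orthonormal frame. We require that $d\le\eta$, and that the support of $\df$ lie within distance $\eta$ of the support of the static distribution $\df_0$.

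For small $\eta$, the data on $\Sigma_c$ lie in the JT zone. They determine the arc length and geodesic curvature of the slice in the metric $h$, together with $\psi$ and its normal derivative. The Frenet equations place the slice in $\mathrm{AdS}_2$ as a spacelike curve, which is unique once we require it to start at $T=y=0$ in the direction $\partial_y$. These equations are linear ordinary differential equations, so the curve and its frame differ from the static ones by $O(d)$ in $C^{j+1}$. The position and velocity of each particle then determine its vector $w$. This gives a smooth measure $\mu$, with $\|\mu-\mu_0\|_{C^j}\le Cd$ and with support in $|w_\perp|\le y_0+C\eta<Y$.

Let $(D,\nabla D)$ be the difference, along the curve, between the given data for $(\psi,\nabla\psi)$ and those of $\int|\ip wZ|\,d\mu$. Both sets of data obey the normal-normal and normal-tangential components of Eq.~\eqref{JT}, with the same source. If $e$ is the unit tangent, subtraction gives
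\begin{equation}
e(D)=e\cdot\nabla D,\qquad \nabla_e(\nabla D)=D\,e .
\end{equation}
This linear system has a three-dimensional space of solutions. By Eq.~\eqref{linear}, they are exactly the data of the functions $\ip VZ$. Hence $D=\ip VZ$ for a unique $V$, and evaluation at $y=0$ gives $|V|\le Cd$.

Applying Eq.~\eqref{bound} to $(V,\mu-\mu_0)$, we find that $\psi-\psi_0=O(d)$ in $C^j$, uniformly in $T$. Also $Q_\pm=Qe_3+O(d)$. The inequalities \eqref{regular} are strict for the static pair, so $(V,\mu)$ is regular when $\eta$ is small. The spacetime of Result~\ref{R2} then induces the given data on $\Sigma_c$.

Beyond $\Sigma_c$ there are no particles. By Birkhoff's theorem, the rest of the slice is a spacelike curve in the static ends with masses $M_\pm$. Since $F_\pm>0$, the radius is strictly monotonic along it, and far out it is a surface of constant Killing time. It is therefore a Cauchy surface of the constructed spacetime.

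No other smooth spherical evolution is possible. Each point of the constructed spacetime either has $|\psi|<\Psi$, or has a particle-free neighborhood in which $(\nabla r)^2>0$. Take any solution with the same data on a spacelike curve through such a point. In the first case it has $R_h=-2$ nearby, which fixes $h$ and then $\df$. Equation~\eqref{JT} next fixes the whole tensor $\nabla_a\nabla_b\psi-h_{ab}\psi$, and this determines $\psi$ by integration along curves. In the second case no particle enters the local domain of dependence, and Birkhoff's theorem fixes the solution. Local uniqueness on every slice gives global uniqueness, by the argument of Choquet-Bruhat and Geroch~\cite{CBG}. The constructed spacetime is causally geodesically complete, so it is the maximal development.

The distribution function is transported by the same periodic flow in the perturbed and static solutions, so $\df-\df_0$ remains $O(d)$. Finally, $\psi_0''(0)>0$ and $\psi_0'\ne0$ for $y\ne0$. The $C^2$ estimate therefore shows that $r$ has a single nondegenerate minimum on each slice of constant $T$. We collect these conclusions.

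\begin{result}[Nonlinear stability]\label{R3}
For each WH of Result~\ref{R1} and each $j\ge2$ there are $\eta,C>0$ with the following property. The maximal spherical development of any data as above is a horizon-free, causally geodesically complete, time-periodic WH. On $|y|\le y_c$ its radial metric is $g_2=h/(k^2r)$, and for $|y|\ge Y$ it is static, with masses $M_\pm$. With $\bar r(y)$ the static radius \eqref{static},
\begin{equation}
\sup_{T\in\mathbb R}\Big(\|r-\bar r\|_{C^j(|y|\le y_c)}+\|\df-\df_0\|_{C^j}\Big)+|M_+-M|+|M_--M|\le C\,d .
\end{equation}
Every slice of constant $T$ has exactly one minimal sphere, and the geometry flares outward there.
\end{result}

The simplest example keeps $\mu=\mu_0$ and takes $V=(-A,0,0)$ with $A$ small. It is the exact breathing solution
\[
r^2=\bar r(y)^2+\frac{A}{k^2}\sqrt{1+y^2}\,\cos T .
\]
This also shows that the stability is not asymptotic: the oscillations neither grow nor decay.

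\section{Passage of Radiation and the Transition to a Black Hole}\label{pulse}

Let a smooth spherical pulse of ordinary radiation fall on the static WH from the right. Its energy up to advanced time $s$ is a nondecreasing function $\En(s)$, which rises from $0$ to a final value $\En_f$ during a bounded interval. Put
\begin{equation}
\En_*=\frac{Q^2}{8k^2}.
\end{equation}
Equation~\eqref{VIQ} shows that $\En_*$ is comparable to the amount of exotic matter. A limit of this kind is expected from Ref.~\cite{MMP}, and a collapse threshold for that semiclassical WH is studied in Ref.~\cite{Sad2}. In the present model the four-dimensional problem can be solved exactly.

In the core the solution is $\psi=\psi_0-\ip{\Lambda(v)}Z$, with $Q_\pm=Qe_3\mp\Lambda(v)$. To find $\Lambda$, we impose $M_+=M+\En(s)$ in Eq.~\eqref{masses} and use Eq.~\eqref{chart}. Since $dQ_+/dv$ is parallel to $\ell$, this gives
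\begin{equation}\label{ode}
\frac{dv}{ds}=\frac12\ip{\ell(v)}{Q_+},\qquad
\frac{dQ_+}{ds}=-\frac{4k^2\En'(s)}{\ip{\ell(v)}{Q_+}}\,\ell(v),\qquad
\ip{Q_+}{Q_+}=8k^2\big(\En_*-\En(s)\big).
\end{equation}

Suppose first that $\En_f<\En_*$. While $Q_+\in\mathcal C$, we have $\ip\ell{Q_+}>0$, so $Q_{+3}$ does not increase. Together with the last relation in Eq.~\eqref{ode}, this confines $Q_+$ to a compact subset of $\mathcal C$. The system therefore has a global solution, and it defines a smooth profile $\nu\ge0$ of compact support. In particular $|\Lambda_\perp|\le\Lambda_3<Q$, and $Q_-\in\mathcal C$. It follows that
\[
8k^2\En(s)=2Q\Lambda_3-\ip\Lambda\Lambda\ge2Q\Lambda_3-\Lambda_3^2\ge Q\Lambda_3 .
\]
On the strip $|y|\le y_0$, which contains the particles, we obtain
\begin{equation}\label{pb}
|\psi|\le Qy_0+2\Lambda_3\sqrt{1+y_0^2}\le Q\Big[y_0+2\,\frac{\En_f}{\En_*}\sqrt{1+y_0^2}\Big].
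\end{equation}
Assume that the bracket is less than $y_1$. For a wide JT zone this is automatic.

As in Sec.~\ref{global}, the core is then bounded by two timelike graphs $\psi=\Psi$. By Eq.~\eqref{chart} we can attach an ingoing Vaidya end on the right and an outgoing one on the left. Both have $F_\pm>0$ by Eq.~\eqref{Fmin}, so every radial light ray runs from one infinity to the other. The uniqueness argument of Sec.~\ref{stability} applies, with the Vaidya metric in place of the static one. Behind the pulse the solution is that of the regular pair $(-\Lambda_f,\mu_0)$, where $\Lambda_f$ is the final value of $\Lambda$.

To see that $\En_*$ cannot be increased, take a wide JT zone and a null shell on the ray $v=v_0$, with $\En_*\le\En_f\le2\En_*$. The function $\psi$ is continuous across the shell, and behind it
\[
\Lambda=c\,\ell(v_0),\qquad c=\frac{Q\En_f}{2\En_*}\in[Q/2,Q].
\]
The first inequality in Eq.~\eqref{pb} still gives $|\psi|<\Psi$ on the strip. However,
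\[
\ip{\ell(v)}{Q_+}=Q-c\,[1-\cos(v-v_0)]
\]
now has a first zero $v_\infty\le v_0+\pi$. By Eq.~\eqref{chart}, $s\to\infty$ as $v\to v_\infty$. For $v<v_\infty$, each ingoing ray crosses $\psi=\Psi$ once on the right, at a point with $y>y_0$. There we attach the right end, on which $F_+\ge(\Psi^2-Q^2)/4k^2>0$. The left end is attached as before.

The whole right end thus joins the core along a curve on which $u<v_\infty-2\arctan y_0$. The coordinate $u$ cannot decrease along a future-directed causal curve. Hence the core events with $y=0$ and $v_\infty-2\arctan y_0<T<v_\infty$ cannot signal to the right infinity, and an event horizon has formed. Behind the shell,
\[
4k^2F_+=\psi^2-8k^2(\En_f-\En_*)
\]
in the particle-free part of the JT zone. Its outer zero is simple for $\En_f>\En_*$ and double for $\En_f=\En_*$.

\begin{result}\label{R4}
Let the JT zone be wide.
\begin{itemize}
\item[(a)] Every smooth pulse with $\En_f<\En_*$, of any shape and duration, crosses the WH without forming a horizon. It leaves a periodic WH with
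\[
M_+=M+\En_f,\qquad M_-=M-\En_f-\frac{\ip{\Lambda_f}{\Lambda_f}}{4k^2},\qquad
\Delta t_+=\frac{\sqrt2\,\pi}{k\sqrt{\En_*-\En_f}} .
\]
\item[(b)] A null shell with $\En_*\le\En_f\le2\En_*$ turns the right mouth into a black hole, which is extremal exactly when $\En_f=\En_*$.
\end{itemize}
For a narrow JT zone, part (a) holds under the additional condition $2\sqrt{1+y_0^2}\;\En_f<(y_1-y_0)\,\En_*$.
\end{result}

\section{Conclusion}

We have given the matter of an Einasto WH a dynamics and solved the resulting nonlinear spherical problem near equilibrium. The findings are as follows.
\begin{description}
\item[a)] Every Einasto profile, monopole charge and throat radius satisfying the Morris--Thorne conditions is realized by a smooth WH derived from the action \eqref{action}. The shape function is exactly the prescribed one outside an arbitrarily thin collar, and the density can be matched to any accuracy inside it.
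\item[b)] The NEC is violated only in the collar, and the volume integral quantifier can be made arbitrarily small.
\item[c)] The WH, including its throat, is nonlinearly stable for all time against the spherical perturbations of Sec.~\ref{stability}. This goes beyond the linear thin-shell analysis of Ref.~\cite{source} and, within spherical symmetry, the linear bulk results of Refs.~\cite{BLNS,BI}. The reason is that all the exotic particles oscillate with one period, which no such perturbation can change.
\item[d)] With a wide JT zone, the WH transmits any spherical pulse of energy below $\En_*$, and this bound is sharp. The oscillation period diverges like $(\En_*-\En_f)^{-1/2}$ as the threshold is approached.
\end{description}
These statements have definite limits. The particles have negative energy, and the couplings are tuned so that the core is exactly solvable. We have not shown that stability survives a change of those couplings. The constants $\eta$ and $\En_*$ depend on the model, and $\En_*$ tends to zero as $k\to\infty$. The halo has $P_{\rm rad}=-\rho$, as in the fuzzy black hole of Ref.~\cite{Batic}, and is not a gas of cold particles. Finally, we have proved neither well-posedness nor stability outside spherical symmetry, where the noncanonical hedgehog has propagating modes that need a separate analysis.

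\end{document}
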